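\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\centerline{\bf\Large The limit of the K\"ahler-Ricci flow on Fano arrangement varieties}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The limit of the K\"ahler-Ricci flow is determined for every Fano manifold with a torus action whose orbit space is a projective space and whose critical values form a hyperplane arrangement. The dimension, the complexity of the action and the arrangement are arbitrary. The limit is obtained by replacing the arrangement with the sum of its stable factors, for weights given by a finite-dimensional variational problem. The same description holds for the algebraic soliton degeneration of log Fano pairs of this type. For weighted hyperplanes in projective space, the degeneration is read off directly from the coefficients.
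\end{abstract}

\section{Introduction}

A geometric flow which fails to converge on a given space often converges on a degeneration of it, and one would like to know which one. For a holomorphic vector bundle, the answer is written in terms of the Harder-Narasimhan filtration. For a Fano manifold $X$, the K\"ahler-Ricci flow converges to a soliton on a possibly singular Fano variety $Z$, by Chen-Wang \cite{CW} and Bamler \cite{B}. The works of Chen-Sun-Wang \cite{CSW}, Dervan-Sz\'ekelyhidi \cite{DS} and Han-Li \cite{HL1} show that $Z$ is reached in two algebraic steps,
$$X\rightsquigarrow Y\rightsquigarrow Z,$$
and that the first is given by the valuation minimizing a functional $H$. Blum-Liu-Xu-Zhuang \cite{BLXZ} constructed both steps for all log Fano pairs $(X,\Delta)$. These theorems characterize $Z$ through a minimization over all valuations, and leave open the problem of finding it.

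\medskip
The problem has been studied mostly in the presence of symmetry. Recall that the complexity of a torus action is the codimension of a general orbit.

\smallskip
$\bullet$ Toric Fano manifolds carry solitons, so that $Z=X$ \cite{WZ}.

$\bullet$ For spherical varieties there is a criterion for solitons \cite{D1}, and the degenerations have been studied in \cite{LTZ,LL}. Certain threefolds are treated in \cite{MW}.

$\bullet$ In complexity one, Ilten-S\"u\ss\ \cite{IS} give a combinatorial criterion for solitons. On a sphere with unstable marked points, the conical flow merges all the points except the heaviest \cite{PSSW}.

$\bullet$ Fujita \cite{F} determined which weighted hyperplane arrangements in ${\bf P}^n$ are K-semistable or K-polystable. Cable \cite{C} found K\"ahler-Einstein metrics on some symmetric arrangement varieties, and L. Wang \cite{W} tests weighted K-polystability on the torus quotient.

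\smallskip
The arrangement varieties of Hausen, Hische and Wrobel \cite{HHW,HW} are the natural extension of the complexity one class: the marked line is replaced by a projective space with hyperplanes. Their soliton degenerations do not seem to have been determined in general, even for $({\bf P}^2,\Delta)$ with $\Delta$ a weighted union of lines. The difficulty in complexity at least two is that the quotient carries infinitely many non-linear valuations, and all of them compete in the minimization. The purpose of this paper is to determine both steps of the degeneration for this whole class.

\medskip
We need some notation. Let $W$ be a complex vector space of dimension $r\geq2$, $S=\Sym W$ and $P=\Proj S$. Let $T$ be a torus, possibly trivial, with character lattice $M$ and dual lattice $N$. Suppose that the function field of a $T$-variety $X$ is $\C(P)(M)$, and write $\chi^u$ for the characters. A rational section of $-mK_X$ of weight $u$ is then the product of $\psi\chi^u$ with the $(-m)$-th power of the invariant volume form of $T$, where $\psi$ is a rational section of $-mK_P=\mathcal O(mr)$. We denote it simply by $\psi\chi^u$. The integer $m$ is always sufficiently divisible.

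\begin{definition}\label{type}
A log Fano pair $(X,\Delta)$ with a $T$-action is of {\em arrangement type} if $\C(X)=\C(P)(M)$ and the spaces $R_m=H^0(X,-m(K_X+\Delta))$ are given by
\begin{equation}\label{ring}
R_m=\bigoplus_{u\in M\cap m\Box}\ \prod_{j=1}^k\ell_j^{\lceil m\beta_j(u/m)\rceil}\,S_{d_m(u)}\,\chi^u,
\qquad d_m(u)=mr-\sum_j\lceil m\beta_j(u/m)\rceil .
\end{equation}
Here $\ell_1,\dots,\ell_k\in W$ are nonzero, and each $\beta_j$ is the maximum of finitely many functions
\begin{equation}\label{affine}
u\mapsto 1-\frac{c+\langle\eta,u\rangle}{h},\qquad c\in(0,1]\cap\mathbb Q,\quad \eta\in N,\quad h\in\Z_{>0}.
\end{equation}
The set $\Box\subset M_\R$ is a full-dimensional rational polytope, in whose interior $d=r-\sum_j\beta_j$ is positive. We call these data a {\em presentation}, and write $R(\ell)$ for the ring $R=\bigoplus R_m$.
\end{definition}

By Lemma \ref{arr} below, this covers all Fano arrangement varieties, all log Fano pairs of complexity one, and all log Fano hyperplane arrangements.

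Given numbers $b_j\geq0$, set $b(U)=\sum_{\ell_j\in U}b_j$ for a subspace $U\subset W$. The {\em slope} of a quotient $U/U'$ is $(b(U)-b(U'))/\dim(U/U')$.

\begin{definition}
The quotient $U/U'$ is {\em semi-stable} (resp.\ {\em stable}) if the slope of each $U''/U'$ with $U'\subsetneq U''\subsetneq U$ is at most (resp.\ less than) that of $U/U'$. The {\em Harder-Narasimhan flag} is the unique flag $0=W_0\subset\cdots\subset W_s=W$ with semi-stable quotients of strictly decreasing slopes. A {\em Jordan-H\"older flag} refines each of these quotients into stable quotients of the same slope.
\end{definition}

These are the usual notions for multi-filtered vector spaces \cite{FW}. A flag assigns to each $\ell_j$ an {\em initial form} in the associated graded space, namely its image in the quotient where it first appears.

A {\em weight} on $W$ is a function of the form $w(\sum c_iy_i)=\min\{w_i: c_i\neq0\}$, for some basis $y_i$ and real numbers $w_1\geq\cdots\geq w_r$. Its superlevel sets form a flag, and it is {\em normalized} if $w_r=0$. Together with $\xi\in N_\R$, it defines a valuation $v_{w,\xi}$ which is monomial in the $y_i$ and $\chi^u$. We call such valuations {\em linear}. Let
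$$\cK=\{(u,x)\in\Box\times\R^r_{\geq0}:\ x_1+\cdots+x_r=d(u)\},$$
with the probability measure $d\lambda$ proportional to $du\,dx_1\cdots dx_{r-1}$, and set
\begin{equation}\label{Phi}
G_{w,\xi}=\sum_iw_ix_i+\sum_j\beta_j(u)w(\ell_j)+\langle\xi,u\rangle,\qquad
\Phi(w,\xi)=\sum_iw_i+\log\int_\cK e^{-G_{w,\xi}}d\lambda .
\end{equation}
Adding a constant to $w$ does not change $\Phi$. If $\nu$ is the probability measure proportional to $e^{-G_{w,\xi}}d\lambda$, we put
\begin{equation}\label{means}
b_j=\int\beta_j\,d\nu,\qquad \sigma_i=1-\int x_i\,d\nu .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $(X,\Delta)$ be a log Fano pair of arrangement type.
\begin{enumerate}
\item The function $\Phi$ has exactly one normalized minimum point $(w,\xi)$. The valuation $v_{w,\xi}$ minimizes $H$ among all valuations, and $\min H=\min\Phi$.
\item The pair $(w,\xi)$ is the only normalized pair with the following property:

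$(*)$ $\int u\,d\nu=0$, the flag of $w$ is the Harder-Narasimhan flag for the numbers $b_j$, and $\sigma_i$ is the slope of the quotient in which $y_i$ appears.
\item The K-semistable degeneration is $Y=\Proj R(\bar\ell)$, where the $\bar\ell_j$ are the initial forms for this flag. The soliton degeneration is $Z=\Proj R(\hat\ell)$, where the $\hat\ell_j$ are the initial forms for a Jordan-H\"older flag. With their boundaries, both are of arrangement type, with the same $\beta_j$ and $\Box$.
\end{enumerate}
\end{theorem}

The proof shows that $(w,\xi)$ is found by minimizing finitely many smooth convex functions over polyhedral cones, and that $\min H$ depends on the forms $\ell_j$ only through their matroid. For manifolds we obtain:

\begin{theorem}\label{flow}
Let $X$ be a Fano manifold of arrangement type, with $\Delta=0$. From any initial metric in $c_1(X)$, the normalized K\"ahler-Ricci flow converges in the Gromov-Hausdorff topology to the K\"ahler-Ricci soliton on $\Proj R(\hat\ell)$.
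\end{theorem}

Without a torus, the numbers $b_j$ are known in advance:

\begin{theorem}\label{hyp}
Let $(P,\sum\beta_j\{\ell_j=0\})$ be a log Fano hyperplane arrangement. Its soliton degeneration is $(P,\sum\beta_j\{\hat\ell_j=0\})$, where the initial forms are taken in a Jordan-H\"older flag for the numbers $\beta_j$. If $\sigma_1\geq\cdots\geq\sigma_r$ are the Harder-Narasimhan slopes, repeated according to dimension, then
\begin{equation}\label{closed}
\min H=\min_{w\in\R^r}\Big(\sum_i(1-\sigma_i)w_i+\log\int_\cK e^{-\sum w_ix_i}d\lambda\Big),
\end{equation}
where $\cK$ is the simplex $\{x_i\geq0,\ \sum x_i=r-\sum\beta_j\}$.
\end{theorem}

When $X$ is singular or $\Delta\neq0$, our statements concern the algebraic degeneration of \cite{BLXZ}. We make no claim about the convergence of singular or conical flows.

\medskip
In Section \S 2 we recall the general theory and compute $H$ on invariant valuations. In Section \S 3 we minimize it over linear valuations, and the Harder-Narasimhan flag appears as the Euler-Lagrange condition. Section \S 4 contains the main estimate, which shows that no other valuation does better. The two central fibers are identified in Section \S 5. Theorems \ref{flow} and \ref{hyp} are proved in Section \S 6, which ends with two examples.

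\section{The functional $H$ on invariant valuations}

\subsection{Results of Han-Li and Blum-Liu-Xu-Zhuang}

A basis $\{s\}$ of $R_m$ is {\em compatible} with a valuation $v$ if the value of $v$ on any linear combination is the least value of $v$ on its terms. For such bases, with $N_m=\dim R_m$ and $A=A_{X,\Delta}$ the log discrepancy,
$$H(v)=A(v)+\lim_{m\to\infty}\log\Big(\frac1{N_m}\sum_se^{-v(s)/m}\Big).$$
This is the functional denoted by $\tilde\beta$ in \cite{HL1,BLXZ}. We use the following results.

\begin{theorem}[\cite{HL1,HL2,BLXZ}]\label{known}
Let $(X,\Delta)$ be a log Fano pair.

{\rm (a)} Among valuations with $A(v)<\infty$, the trivial one included, $H$ has a unique minimizer $v$. It is quasi-monomial and $\gr_vR$ is finitely generated. The variety $Y=\Proj\gr_vR$, with the limit $\Delta_Y$ of $\Delta$ and the induced vector field $\zeta$, is a K-semistable log Fano triple.

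{\rm (b)} Let $T'$ be a torus acting on $(Y,\Delta_Y)$ whose Lie algebra contains $\zeta$. There is a $T'$-equivariant special test configuration with zero modified Futaki invariant and K-polystable central fiber $(Z,\Delta_Z,\zeta)$. This triple is unique up to isomorphism and carries a K\"ahler-Ricci soliton.

{\rm (c)} On a triple with a soliton, an equivariant test configuration with integral central fiber and non-positive modified Ding invariant is a product.
\end{theorem}

The invariants in (b) and (c) are expressed as follows \cite{HL1,BLXZ}. Let $v$ be a $T'$-invariant divisorial valuation on a triple. Take bases of eigenvectors compatible with $v$, and probabilities $p_s$ proportional to $e^{-{\rm wt}_\zeta(s)/m}$. Set
\begin{equation}\label{B}
B(v)=A(v)-\lim_{m\to\infty}\sum_sp_s\frac{v(s)}m .
\end{equation}
If $v$ is integer valued and $\gr_vR$ is finitely generated, the test configuration defined by $v$ has modified Ding invariant at most $B(v)$. If it is special, its modified Futaki invariant equals $B(v)$.

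\subsection{Pairs of arrangement type}

A $T$-invariant valuation of $\C(P)(M)$ has the form
$$v\Big(\sum f_u\chi^u\Big)=\min_u\big(\mu(f_u)+\langle\xi,u\rangle\big),$$
with $\mu$ a valuation on $P$ and $\xi\in N_\R$. We write $v=(\mu,\xi)$, and consider only quasi-monomial valuations. We evaluate $\mu$ on homogeneous elements by regarding them as sections of line bundles on $P$. Its restriction to $W$ is then a normalized weight.

\begin{lemma}\label{birat}
For $v=(\mu,\xi)$ and a rational section $s=\psi\chi^u$ of $-m(K_X+\Delta)$,
\begin{equation}\label{vs}
v(s)-mA(v)=\mu(\psi)+\langle\xi,u\rangle-mA_P(\mu).
\end{equation}
\end{lemma}

\noindent{\it Proof.} If $(X,\Delta)$ is replaced by any birational pair, $v(s)$ and $mA(v)$ change by the same amount. We may thus compute on the product of $P$ with a smooth toric compactification of $T$, endowed with its toric boundary. The invariant volume form generates the log canonical bundle of the second factor, so that $v(s)=\mu(\psi)+\langle\xi,u\rangle$ there. The log discrepancy of $v$ on this pair is $A_P(\mu)$. \qed

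\medskip
The next lemma is a form of the description of $T$-varieties by polyhedral divisors \cite{AH,IS}.

\begin{lemma}\label{arr}
Let $T$ act effectively on a log Fano pair $(X,\Delta)$, with $\C(X)^T=\C(P)$. Assume that:

{\rm (i)} for each invariant prime divisor $D$, the restriction of $\ord_D$ to $\C(P)$ is trivial or equals $h_D\ord_Q$ for a prime divisor $Q\subset P$, and every $Q$ occurs;

{\rm (ii)} apart from finitely many hyperplanes $\{\ell_j=0\}$, each $Q$ lies under exactly one $D$, and this $D$ has $h_D=1$ and is not a component of $\Delta$.

Then $(X,\Delta)$ is of arrangement type.
\end{lemma}

\noindent{\it Proof.} We may assume that $k\geq1$. Choose characters $\chi^u\in\C(X)$, and write $\ord_D\chi^u=\langle\eta_D,u\rangle$. Since $\operatorname{Pic}P$ is generated by $\{\ell_1=0\}$, we can multiply them by rational functions on $P$ so that $\eta_D=0$ for the divisors in (ii). Let $c_D=A(\ord_D)\in(0,1]$. By (\ref{vs}), a section $\psi\chi^u$ is regular along a divisor $D$ over $Q$ exactly when
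$$\ord_Q\psi\geq m-\frac{mc_D+\langle\eta_D,u\rangle}{h_D}.$$
For the divisors in (ii) this says $\ord_Q\psi\geq0$, and those over $\{\ell_j=0\}$ define $\beta_j$. The divisors with trivial restriction impose $mc_D+\langle\eta_D,u\rangle\geq0$. The latter inequalities, together with $d\geq0$, define $\Box$, and (\ref{ring}) follows. As $N_m$ is finite and grows like $m^{\dim X}$, the polyhedron $\Box$ is bounded and full-dimensional, and the concave function $d$ is positive in its interior. \qed

\medskip
Conditions (i) and (ii) hold for the arrangement varieties of \cite{HHW,HW}. They are automatic in complexity one, where the quotient is ${\bf P}^1$.

\subsection{Linear valuations}

Let $I_m$ be the set of pairs $(u,a)\in(M\cap m\Box)\times\Z^r_{\geq0}$ with $\sum a_i=d_m(u)$. Since $0\leq m\,d(u/m)-d_m(u)\leq k$, the points $(u/m,a/m)$ lie within $O(1/m)$ of $\cK$ and equidistribute with respect to $d\lambda$.

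Let $w$ be a normalized weight with basis $y_i$, and write $v_{w,\xi}=(\mu_w,\xi)$. Then $A_P(\mu_w)=\sum w_i$. The sections $\prod_j\ell_j^{\lceil m\beta_j(u/m)\rceil}y^a\chi^u$, $(u,a)\in I_m$, form a compatible basis. By (\ref{vs}), such a section $s$ satisfies
\begin{equation}\label{linval}
\frac{v_{w,\xi}(s)}m-A(v_{w,\xi})=G_{w,\xi}(u/m,a/m)-\sum_iw_i+O(1/m).
\end{equation}
The least value of a valuation on $R_m$ is $0$, because $R_m$ has no base points. Hence
\begin{equation}\label{HPhi}
H(v_{w,\xi})=\Phi(w,\xi),\qquad A(v_{w,\xi})=\sum_iw_i-\min_\cK G_{w,\xi}.
\end{equation}

\section{The minimum over linear valuations}

\begin{lemma}\label{exist}
The function $\Phi$ attains its minimum.
\end{lemma}

\noindent{\it Proof.} Fix a complete flag $F_1\subset\cdots\subset F_r=W$, and let $\tau(j)$ be the least $i$ with $\ell_j\in F_i$. Consider the weights equal to $w_i$ on $F_i\setminus F_{i-1}$, with $w_1\geq\cdots\geq w_r=0$. The corresponding pairs $(w,\xi)$ form a closed polyhedral cone. On it $w(\ell_j)=w_{\tau(j)}$, so that $\Phi$ is a smooth convex function which depends only on $\tau$. By (\ref{HPhi}),
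$$\lim_{t\to\infty}t^{-1}\Phi(tw,t\xi)=\sum_iw_i-\min_\cK G_{w,\xi}=A(v_{w,\xi}).$$
This is positive for $(w,\xi)\neq0$, since $(X,\Delta)$ is klt. Thus $\Phi$ is proper and bounded below on the cone. Every normalized pair lies in one of these cones, and there are finitely many maps $\tau$. \qed

\begin{lemma}\label{bpos}
If $\int u\,d\nu=0$, then $b_j\geq0$. If moreover $b_j=0$, then $\beta_j=-\langle\eta,\cdot\rangle$ on $\Box$ for some $\eta\in N$.
\end{lemma}

\noindent{\it Proof.} The function $\beta_j$ dominates a function (\ref{affine}), whose integral is $1-c/h\geq0$. Since $\nu$ has full support, $b_j=0$ forces $c=h=1$ and the equality of the two functions on $\Box$. \qed

\medskip
A form $\ell_j$ with $b_j=0$ is therefore immaterial. It can be exchanged for any nonzero $\ell'\in W$, by replacing $\chi^u$ with $(\ell'/\ell_j)^{\langle\eta,u\rangle}\chi^u$.

\begin{lemma}\label{EL}
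Every minimum point of $\Phi$ satisfies $(*)$.
\end{lemma}

\noindent{\it Proof.} Differentiation in $\xi$ gives $\int u\,d\nu=0$. Let $W_1\subset\cdots\subset W_s$ be the flag of $w$, so that $w$ is largest on $W_1$.

The exchange of $x_i$ and $x_{i'}$ preserves $\cK$ and $d\lambda$, and subtracts $(w_i-w_{i'})(x_i-x_{i'})$ from $G_{w,\xi}$. Symmetrizing the integral of $x_i-x_{i'}$, we find that $\sigma_i=\sigma_{i'}$ if $w_i=w_{i'}$, and $\sigma_i>\sigma_{i'}$ if $w_i>w_{i'}$. So $\sigma_i$ takes a constant value $\theta_p$ on the indices belonging to $W_p/W_{p-1}$, and $\theta_1>\cdots>\theta_s$.

Let $W_{p-1}\subset U\subset W_p$. Adding a small $\epsilon\geq0$ to the values of $w$ on $U$ produces another weight. If $U=W_p$, small negative $\epsilon$ are also allowed. We may choose the basis so that its first $\dim U$ vectors span $U$. The derivative of $\Phi$ at $\epsilon=0$ is then $\sum_{i\leq\dim U}\sigma_i-b(U)$. Thus
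$$b(U)\leq\sum_{i\leq\dim U}\sigma_i,$$
with equality when $U$ belongs to the flag. This says that $W_p/W_{p-1}$ is semi-stable of slope $\theta_p$. \qed

\begin{lemma}\label{polygon}
Assume $(*)$. For every normalized weight $w'$, with values $w'_1\geq\cdots\geq w'_r$,
$$\Lambda(w'):=\sum_i\sigma_iw'_i-\sum_jb_jw'(\ell_j)\geq0,$$
and $\Lambda(w)=0$.
\end{lemma}

\noindent{\it Proof.} Let $U$ be any subspace, and $k_p=\dim(U\cap W_p)-\dim(U\cap W_{p-1})$. The forms in $(U\cap W_p)\setminus W_{p-1}$ map into a subspace of $W_p/W_{p-1}$ of dimension $k_p$. By semi-stability and $b_j\geq0$,
$$b(U)\leq\sum_p\theta_pk_p\leq\sum_{i\leq\dim U}\sigma_i,$$
and equality holds for $U=W_p$. Apply this to $U=\{w'>t\}\cup\{0\}$ and integrate over $t>0$. \qed

\section{Comparison with arbitrary valuations}

\subsection{A log canonical estimate}

Fix a basis $y_1,\dots,y_r$ of $W$. For a nonzero homogeneous $f\in S$, let $\ini(f)\in\Z^r_{\geq0}$ be the exponent of its lexicographically leading monomial. For a valuation $\mu$ on $P$, set
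$$E=A_P(\mu)-\sum_i\mu(y_i),\qquad g(f)=\mu(f)-\sum_i\ini(f)_i\,\mu(y_i).$$
The number $E$ is the log discrepancy of $\mu$ for the pair $(P,\sum\{y_i=0\})$. It is non-negative, and vanishes only if $\mu$ is monomial in the $y_i$.

The following lemma uses the familiar device of bounding log canonical thresholds by initial monomials, as in \cite{dFEM}. We will apply it to weighted versions of the basis type divisors of Fujita-Odaka \cite{FO}, which also appear in \cite{BLXZ}.

\begin{lemma}\label{lc}
Let $f_\alpha$ be finitely many nonzero homogeneous polynomials, and let $t_\alpha\geq0$. If all components of $e=\sum t_\alpha\ini(f_\alpha)$ are at most $1$, then $\sum t_\alpha\,g(f_\alpha)\leq E$.
\end{lemma}

\noindent{\it Proof.} Approximating from below, we may assume that the $t_\alpha$ are rational. Consider the effective divisor
$$D=\sum_\alpha t_\alpha\{f_\alpha=0\}+\sum_i(1-e_i)\{y_i=0\}.$$
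A suitable diagonal one-parameter subgroup takes each $f_\alpha$ to its leading monomial in the limit. It therefore degenerates $D$ to $\sum\{y_i=0\}$, which is log canonical. By the semicontinuity of log canonical thresholds \cite{DK}, the nearby members of this family are log canonical, and hence so is $(P,D)$. The inequality $\mu(D)\leq A_P(\mu)$ is the assertion. \qed

\subsection{The lower bound for $H$}

\begin{proposition}\label{lower}
If $(w,\xi)$ satisfies $(*)$, then $H(v)\geq\Phi(w,\xi)$ for every $T$-invariant quasi-monomial valuation $v$.
\end{proposition}

\noindent{\it Proof.} Write $v=(\mu,\xi')$ and $w'=\mu|_W$. Take a basis $y_i$ for the weight $w'$, with $w'_i=\mu(y_i)$ non-increasing. It need not be related to the flag of $w$.

Two filtrations of a finite-dimensional space have a common compatible basis. So each $S_d$ has a basis $f_a$, indexed by the exponents of degree $d$, which is compatible with $\mu$ and satisfies $\ini(f_a)=a$. The sections
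\begin{equation}\label{basis}
s_{u,a}=\prod_j\ell_j^{\lceil m\beta_j(u/m)\rceil}f_a\,\chi^u,\qquad(u,a)\in I_m,
\end{equation}
form a basis of $R_m$ compatible with $v$. Write $G=G_{w,\xi}$ and $G'=G_{w',\xi'}$. By (\ref{vs}),
\begin{equation}\label{value}
\frac{v(s_{u,a})}m-A(v)=G'(u/m,a/m)+\frac{g(f_a)}m-\sum_iw'_i-E+O(1/m).
\end{equation}
Let $p_{u,a}$ be the probabilities on $I_m$ proportional to $e^{-G(u/m,a/m)}$. They converge to $\nu$. Set
$$\Gamma_m=\sum p_{u,a}\frac{g(f_a)}m,\qquad e^{(m)}=\sum p_{u,a}\frac am .$$
Then $e^{(m)}_i\to1-\sigma_i$. The $\sigma_i$ are slopes, hence non-negative by Lemma \ref{bpos}, so $\kappa_m=\max(1,\max_ie_i^{(m)})$ tends to $1$. Lemma \ref{lc}, with the coefficients $p_{u,a}/(m\kappa_m)$, gives
\begin{equation}\label{gain}
\limsup_{m\to\infty}\Gamma_m\leq E .
\end{equation}
For any numbers $z_{u,a}$, Jensen's inequality for the probabilities $p_{u,a}$ gives
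$$\log\Big(\frac1{N_m}\sum e^{-z_{u,a}}\Big)\geq\log\Big(\frac1{N_m}\sum e^{-G(u/m,a/m)}\Big)+\sum p_{u,a}\big(G(u/m,a/m)-z_{u,a}\big).$$
We take for $z_{u,a}$ the left side of (\ref{value}), and let $m\to\infty$. Because $\int u\,d\nu=0$, we have $\sum w'_i-\int G'd\nu=\Lambda(w')$, and likewise $\sum w_i-\int G\,d\nu=\Lambda(w)=0$. The result is
$$H(v)\geq\Phi(w,\xi)+\Lambda(w')+\big(E-\limsup\Gamma_m\big).$$
The last two terms are non-negative, by Lemma \ref{polygon} and (\ref{gain}). \qed

\medskip
We can now prove Parts 1 and 2 of Theorem \ref{main}. The minimizer of $H$ is quasi-monomial, and it is $T$-invariant because it is unique. By Proposition \ref{lower} and (\ref{HPhi}), it equals $v_{w,\xi}$ for any normalized pair satisfying $(*)$. Such a pair exists by Lemmas \ref{exist} and \ref{EL}. It is unique, since $v_{w,\xi}$ determines $(w,\xi)$.

We note also that a semi-stable quotient of positive slope is spanned by the images of the $\ell_j$. Hence each $W_p$ with $p<s$ is spanned by some of the $\ell_j$, and it suffices to minimize $\Phi$ over flags of such subspaces. This shows that $\min H$ depends only on the $\beta_j$, on $\Box$, and on the matroid of the forms.

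\section{The two degenerations}

\subsection{The K-semistable degeneration}

\begin{lemma}\label{deg}
Let $v=v_{w',\xi'}$ be a linear valuation, and let $\bar\ell_j\in\gr_{w'}W$ be the initial forms for the flag of $w'$. Then $\gr_vR=R(\bar\ell)$, and this ring is a finitely generated domain. If the degeneration defined by $v$ is special, then $\bar\ell_j$, $\beta_j$ and $\Box$ give a presentation of its central fiber.
\end{lemma}

\noindent{\it Proof.} The graded ring of $S$ for $\mu_{w'}$ is $\Sym(\gr_{w'}W)$, and taking initial forms is multiplicative. This gives $\gr_vR=R(\bar\ell)$. The latter ring is spanned by the elements $\prod\bar\ell_j^{\,n_j}\bar y^a\chi^u$ in degree $m$, where $(m,u,n,a)$ runs over the lattice points of the rational polyhedral cone
$$u\in m\Box,\qquad n_j\geq m\beta_j(u/m),\qquad a_i\geq0,\qquad \sum n_j+\sum a_i=mr .$$
It is finitely generated by Gordan's lemma.

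It remains to check that this description agrees with the identification of anticanonical sections in Definition \ref{type}. After a small rational perturbation, which changes neither the flag nor the central fiber (see \cite[\S2.2]{HL1}), and a rescaling, we may assume that $(w',\xi')$ is integral. Let $\mathcal X\to{\bf A}^1$ be the test configuration. The substitution
$$y_i=t^{w'_i}\tilde y_i,\qquad\chi^u=t^{\langle\xi',u\rangle}\tilde\chi^u$$
makes it birational over ${\bf A}^1$ to $P\times T\times{\bf A}^1$. In both families the central fiber is reduced and defines the same valuation, the Gauss extension of $v$ with value $1$ on $t$. The two families are therefore isomorphic near the generic points of their central fibers.

The pluri-anticanonical sections of the central fiber of $\mathcal X$ are obtained from those of $X$ by multiplying by the appropriate power of $t$ and restricting, as relative sections. Carried out on $P\times T\times{\bf A}^1$, this operation takes $\psi\chi^u$ to $\bar\psi\tilde\chi^u$, where $\bar\psi$ is the initial form of $\psi$. \qed

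\medskip
Applied to the minimizer, Lemma \ref{deg} and Theorem \ref{known}(a) give the description of $Y$ in Theorem \ref{main}.

\subsection{The soliton degeneration}

From now on $(w,\xi)$ is the minimizer, and $\nu$, $b_j$, $\sigma_i$ are the associated quantities. They are unchanged when the $\ell_j$ are replaced by their initial forms for a refinement of the flag of $w$.

Call such a presentation {\em split} if $W=\bigoplus U_q$, where:

\smallskip
$\bullet$ each $\ell_j$ lies in one summand, and $w$ has a basis of vectors in the summands and is constant on each of them;

$\bullet$ each $U_q$ is semi-stable, and its slope $\vartheta_q$ equals $\sigma_i$ for $y_i\in U_q$;

$\bullet$ the summands of slope zero are lines.

\smallskip
The presentation of $Y$ has the first two properties, by $(*)$. A summand of slope zero contains only forms with $b_j=0$. We decompose it into lines and move these forms to one of the lines, as allowed by Lemma \ref{bpos}. So we may assume that $Y$ has a split presentation.

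For a split presentation, let $T'$ be the torus generated by $T$ and the scalings of the $U_q$. It acts on the pair, and the vector field $\zeta$ is the element $(w,\xi)$ of its Lie algebra.

\begin{lemma}\label{equal}
Consider a split presentation, and let $v=(\mu,\xi')$ be a $T'$-invariant divisorial valuation. Then $B(v)=0$ if and only if $v$ is linear and, for all $q$ and $t$, the subspace $U_q^t=\{y\in U_q:\mu(y)>t\}\cup\{0\}$ is zero or has slope $\vartheta_q$.
\end{lemma}

\noindent{\it Proof.} By invariance, the weight $\mu|_W$ has a basis $y_i$ of vectors in the summands. We number them so that $w(y_i)=w_i$. Choose the $f_a$ in (\ref{basis}) separately in each multi-degree for the decomposition $\bigoplus U_q$. Then the $s_{u,a}$ are $T'$-eigenvectors compatible with $v$. By (\ref{linval}), the probabilities in (\ref{B}) agree with the $p_{u,a}$ of Section \S 4 up to factors $1+O(1/m)$. Averaging (\ref{value}), we obtain
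$$B(v)=(E-\Gamma)+\Lambda,\qquad\Gamma=\lim\Gamma_m,$$
where
$$\Lambda=\sum_i\sigma_i\mu(y_i)-\sum_jb_j\mu(\ell_j)=\sum_q\int_0^\infty\big(\vartheta_q\dim U_q^t-b(U_q^t)\big)\,dt\ \geq0 .$$

We claim that (\ref{gain}) now holds with room to spare. Let $J$ be the set of indices $i$ such that $y_i$ spans a summand. For $i\notin J$ we have $\sigma_i>0$, so there is $\rho>1$ with $\rho(1-\sigma_i)<1$ for all $i\notin J$. Being multi-homogeneous, $f_a$ factors as
$$f_a=f'_a\prod_{i\in J}y_i^{a_i},$$
where $f'_a$ does not involve the variables in $J$. Moreover $g(f'_a)=g(f_a)$. For large $m$, Lemma \ref{lc} applies to the $f'_a$ with the coefficients $\rho\,p_{u,a}/m$, and gives $\rho\Gamma\leq E$. Hence
$$B(v)\geq(1-\rho^{-1})E+\Lambda .$$
If $B(v)=0$, then $E=0$, so that $v$ is linear, and $\Lambda=0$, which is the condition on slopes. Conversely, for a linear valuation we can take $f_a=y^a$. Then $E=\Gamma=0$ and $B(v)=\Lambda$. \qed

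\medskip
We can now finish the proof of Theorem \ref{main}. Apply Theorem \ref{known}(b) to $Y$ and $T'$. If the test configuration is not trivial, it is defined by a $T'$-invariant divisorial valuation with $B(v)=0$. By Lemma \ref{equal}, this valuation is linear and filters each $U_q$ by subspaces of slope $\vartheta_q$. The successive quotients are semi-stable of the same slope. By Lemma \ref{deg}, $Z$ has a split presentation with these quotients as summands.

Suppose that one of the summands for $Z$ is not stable. It contains a proper nonzero subspace $U$ of the same slope. Let $w'$ be $1$ on $U$ and $0$ elsewhere. The valuation $v_{w',0}$ is invariant under the torus of this presentation, and $B(v_{w',0})=0$ by Lemma \ref{equal}. By Lemma \ref{deg}, it defines a test configuration with integral central fiber, and by Theorem \ref{known}(c) this is a product. In particular it is special, and Lemma \ref{deg} gives a new split presentation of the same triple $(Z,\Delta_Z,\zeta)$ with one more summand.

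After finitely many repetitions all the summands are stable. The flags used in the successive steps lift to a Jordan-H\"older flag of the original space $W$, and the final forms are the initial forms $\hat\ell_j$ for this flag. Thus $Z=\Proj R(\hat\ell)$.

Finally, the choice of the flag does not matter. Let $U,U'$ be subspaces of maximal slope in a semi-stable quotient. The inequality
$$b(U+U')+b(U\cap U')\geq b(U)+b(U')$$
must then be an equality. So the sum and the intersection (if nonzero) have the same slope, and every form in $U+U'$ with $b_j>0$ lies in $U$ or in $U'$. The isomorphism $U'/(U\cap U')\to(U+U')/U$ therefore matches these forms. By the usual Jordan-H\"older argument, any two Jordan-H\"older flags give isomorphic configurations of the $\hat\ell_j$ with $b_j>0$. The other forms do not affect the ring. \qed

\section{Proof of Theorems \ref{flow} and \ref{hyp}}

For a Fano manifold, the flow converges in the Gromov-Hausdorff topology to a K\"ahler-Ricci soliton \cite{CW,B}, and the underlying variety is the variety $Z$ of Theorem \ref{known} \cite{CSW,DS,HL1}. Theorem \ref{flow} thus follows from Part 3 of Theorem \ref{main}.

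For a hyperplane arrangement, $T$ is trivial and the $\beta_j$ are constants, so that $b_j=\beta_j$. The description of the limit is again Part 3 of Theorem \ref{main}. At the minimizer, $\Lambda(w)=0$ gives $\sum\beta_jw(\ell_j)=\sum\sigma_iw_i$. Hence $\Phi(w)$ is the value at $(w_1,\dots,w_r)$ of the convex function in (\ref{closed}). By $(*)$ this is a critical point of that function, and so a minimum. Theorem \ref{hyp} is proved. \qed

\medskip
\noindent{\bf Example 6.1.} Let $\Delta$ be a weighted union of lines in ${\bf P}^2$, of total degree $b$. Let $L$ be a line with the largest coefficient $b'$, and $p$ a point with the largest multiplicity $b''$. The Harder-Narasimhan slopes are those of the concave envelope of $(0,0)$, $(1,b')$, $(2,b'')$ and $(3,b)$. There are three unstable cases, with the following K-semistable degenerations.

\smallskip
$\bullet$ If $b'>b/3$ and $2b''\leq b+b'$, then $L$ stays. Each other line $L_j$ is replaced by the line joining $L_j\cap L$ to a fixed point outside $L$.

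$\bullet$ If $b''>2b/3$ and $2b'\leq b''$, the lines through $p$ stay. All the others merge into one line which misses $p$.

$\bullet$ If $b'>b''-b'>b-b''$, the limit is a triangle with these three coefficients.

\medskip
\noindent{\bf Example 6.2.} Let $n=2q\geq6$, and let $X$ be the blow-up of the quadric $\{\sum_{j=0}^qz_jz'_j=0\}$ along $\{z_0=z'_0=0\}$. Delcroix \cite{D2} showed that such manifolds can fail to carry solitons. By Lemma \ref{arr}, $X$ is of arrangement type for the diagonal torus, with $\ell_j=z_jz'_j$ and the single relation $\sum\ell_j=0$.

The normalized order of vanishing $t$ of pluri-anticanonical sections along the center of the blow-up is distributed on $[1,n]$ with density proportional to $t(n-t)^{n-2}$. Its mean is
$$n-\frac{2n(n-1)^2}{(n+1)(2n-1)},$$
which exceeds $2$ because $n^2-5n+2>0$. The mean order $t-1$ along the exceptional divisor thus exceeds its log discrepancy $1$, and the minimizer of $H$ is nontrivial.

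The minimizer is invariant under the exchanges $z_j\leftrightarrow z'_j$, which fix no nonzero vector in $N_\R$, so $w\neq0$. It is also invariant under the permutations of the indices $1,\dots,q$. The only nontrivial invariant flag spanned by forms is $\C\ell_0\subset W$. In the quotient, $\ell_1,\dots,\ell_q$ have equal positive $b_j$ and satisfy only the relation $\sum_{j\geq1}\ell_j=0$, so the quotient is stable.

By Theorem \ref{flow}, the flow on $X$ converges to the blow-up of the quadric cone $\{\sum_{j\geq1}z_jz'_j=0\}$ along $\{z_0=z'_0=0\}$. This variety is singular along a line.

\begin{thebibliography}{99}\small

\bibitem{AH} K. Altmann and J. Hausen, {\it Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).

\bibitem{B} R. Bamler, {\it Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. 188 (2018).

\bibitem{BLXZ} H. Blum, Y. Liu, C. Xu and Z. Zhuang, {\it The existence of the K\"ahler-Ricci soliton degeneration}, Forum Math. Pi 11 (2023); arXiv:2103.15278.

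\bibitem{C} J. Cable, {\it K\"ahler-Einstein metrics on symmetric general arrangement varieties}, arXiv:1906.10080.

\bibitem{CSW} X. Chen, S. Sun and B. Wang, {\it K\"ahler-Ricci flow, K\"ahler-Einstein metric, and K-stability}, Geom. Topol. 22 (2018).

\bibitem{CW} X. Chen and B. Wang, {\it Space of Ricci flows (II), Part B}, J. Differential Geom. 116 (2020).

\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, {\it Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004).

\bibitem{D1} T. Delcroix, {\it K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{D2} T. Delcroix, {\it Examples of K-unstable Fano manifolds}, Ann. Inst. Fourier 72 (2022).

\bibitem{DK} J.-P. Demailly and J. Koll\'ar, {\it Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 34 (2001).

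\bibitem{DS} R. Dervan and G. Sz\'ekelyhidi, {\it The K\"ahler-Ricci flow and optimal degenerations}, J. Differential Geom. 116 (2020).

\bibitem{FW} G. Faltings and G. W\"ustholz, {\it Diophantine approximations on projective spaces}, Invent. Math. 116 (1994).

\bibitem{F} K. Fujita, {\it K-stability of log Fano hyperplane arrangements}, arXiv:1709.08213.

\bibitem{FO} K. Fujita and Y. Odaka, {\it On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018).

\bibitem{HL1} J. Han and C. Li, {\it Algebraic uniqueness of K\"ahler-Ricci flow limits and optimal degenerations of Fano varieties}, Geom. Topol. 28 (2024); arXiv:2009.01010.

\bibitem{HL2} J. Han and C. Li, {\it On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{HHW} J. Hausen, C. Hische and M. Wrobel, {\it On torus actions of higher complexity}, arXiv:1802.00417.

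\bibitem{HW} C. Hische and M. Wrobel, {\it On Fano threefolds with $\C^*$-action}, arXiv:1912.08184.

\bibitem{IS} N. Ilten and H. S\"u\ss, {\it K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. 166 (2017).

\bibitem{LL} Y. Li and Z. Li, {\it Equivariant $\R$-test configurations of polarized spherical varieties}, preprint (2022).

\bibitem{LTZ} Y. Li, G. Tian and X. Zhu, {\it Singular limits of K\"ahler-Ricci flow on Fano $G$-manifolds}, preprint (2018).

\bibitem{MW} M. Miao and L. Wang, {\it Optimal degenerations of K-unstable Fano threefolds}, arXiv:2401.13999.

\bibitem{PSSW} D.H. Phong, J. Song, J. Sturm and X. Wang, {\it Convergence of the conical Ricci flow on $S^2$ to a soliton}, preprint (2015).

\bibitem{W} L. Wang, {\it A valuative criterion of K-polystability}, arXiv:2406.06176.

\bibitem{WZ} X.-J. Wang and X. Zhu, {\it K\"ahler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004).

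\end{thebibliography}

\end{document}
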